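\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{{\mathrm T}}
\newcommand{\etabar}{\bar\eta}

\title{A short proof of Cayley-type identities\\ for products of rectangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caracciolo, Sokal and Sportiello extended the Cayley identity
$$\det(\partial)\,(\det X)^s \;=\; s(s+1)\cdots(s+n-1)\,(\det X)^{s-1}$$
to all minors of an arbitrary product of generic rectangular matrices.
We prove their theorem in one page, using anticommuting variables, the
product rule and Jacobi's formula for the minors of an inverse.
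With one extra term, the same calculation gives symmetric and antisymmetric
versions for products of any length, whose existence they anticipated.
Their other Cayley-type identities are special cases or short corollaries.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (MSC) codes:}
05A19 (Primary); 11S90, 15A15, 15A75 (Secondary).

\section{Introduction}

Take a generic $n\times n$ matrix $X=(x_{ij})$ and put
$\partial=(\partial/\partial x_{ij})$. The formula
\begin{equation}\label{eq.cayley}
 \det(\partial)\,(\det X)^s \;=\; s(s+1)\cdots(s+n-1)\,(\det X)^{s-1}
\end{equation}
goes under Cayley's name, and is the standard example of a Bernstein--Sato
equation. Caracciolo, Sokal and Sportiello \cite{CSS} proved a large family
of such formulae. The hardest of them is the \emph{multi-matrix rectangular
Cayley identity} \cite[Theorem~2.9]{CSS}, which contains \eqref{eq.cayley}.
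In it $X$ becomes a product $W$ of generic rectangular matrices, $\partial$
becomes the corresponding product $D$ of matrices of derivatives, and any
minor of $D$ may be applied to $(\det W)^s$.

Our aim is a short proof of this theorem in its full generality. With
anticommuting vectors $\eta,\etabar$, put
$$ f=\det W,\qquad \Delta=\etabar^\T D\eta,\qquad \omega=\etabar^\T W^{-\T}\eta . $$
The powers of $\Delta$ and $\omega$ generate the minors of $D$ and $W^{-\T}$.
The theorem therefore follows from a recurrence
$$ \Delta(f^s\omega^r)\;=\;p(s+r)\,f^s\omega^{r+1} $$
with an explicit polynomial $p$. Although $\Delta$ has high order, it can be
applied one matrix at a time. Each application is a first-order calculation,
in which $\omega$ behaves exactly like another factor of $f$, and each yields
one linear factor of $p$. We need no Berezin integration, matrix
factorization, binomial summation, Capelli identity or representation theory.

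Section~\ref{sec.statement} states the results, reviews earlier proofs and
fixes conventions. The main theorem is proved in Section~\ref{sec.main}.
The last two sections are not needed for it: Section~\ref{sec.sym} treats the
symmetric and antisymmetric identities, and Section~\ref{sec.param} the
parametrized ones.

\section{Statement of main results}\label{sec.statement}

{\bf Notation:} We put $[n]=\{1,\dots,n\}$, $(s)_k=s(s+1)\cdots(s+k-1)$ and
$N^{-\T}=(N^{-1})^\T$. The submatrix of $N$ on rows $I$ and columns $J$ is
$N_{IJ}$, and $I^c$ is the complement of $I$. We set
$\epsilon(I,J)=(-1)^{\sum_{i\in I}i+\sum_{j\in J}j}$ and, when $|I|=2k$,
$\epsilon(I)=(-1)^{k+\sum_{i\in I}i}$. The matrix $E^{ab}$ has a $1$ in
position $(a,b)$ and $0$ elsewhere. A matrix is \emph{generic} if its entries
are independent indeterminates. Throughout, $X^{(\alpha)}$ is a generic
$n_\alpha\times n_{\alpha+1}$ matrix, with its own indeterminates, and
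$\partial^{(\alpha)}$ is its matrix of partial derivatives.

\subsection{Ordinary and multi-matrix Cayley identities}

\begin{theorem}[multi-matrix rectangular Cayley identity]\label{thm.main}
Let $\ell\ge1$, $n_1=n_{\ell+1}=m$ and $n_2,\dots,n_\ell\ge m$. Put
$$ W=X^{(1)}\cdots X^{(\ell)},\qquad D=\partial^{(1)}\cdots\partial^{(\ell)},
   \qquad p(t)=\prod_{\alpha=1}^{\ell}(t+n_\alpha-m). $$
Then for all $I,J\subseteq[m]$ with $|I|=|J|=k$,
\begin{equation}\label{eq.main}
 \det(D_{IJ})\,(\det W)^s
 \;=\;\Biggl(\prod_{r=0}^{k-1}p(s+r)\Biggr)(\det W)^{s-1}\,
 \epsilon(I,J)\det W_{I^cJ^c}.
\end{equation}
\end{theorem}

The case $\ell=1$ is the all-minors form of \eqref{eq.cayley}, and $\ell=2$
is the two-matrix identity \cite[Theorems~2.1 and~2.6]{CSS}.

\medskip\noindent{\bf Remark.}
If some $n_\alpha<m$, then $\det W=0$ and both sides of \eqref{eq.main} vanish
for every integer $s\ge1$. Only the right side at $s=1$ needs a check. There
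either $m-k>n_\alpha$, and $\det W_{I^cJ^c}=0$ by rank, or else the factor
with $r=m-n_\alpha-1$ occurs and is zero.

\subsection{Symmetric and antisymmetric Cayley identities}

Fix a sign $\kappa=\pm1$, an integer $\ell\ge0$, and sizes $n_1=m$ and
$n_2,\dots,n_{\ell+1}\ge m$. If $\kappa=-1$, let $m$ be even. We use square
matrices $M$ and $D_M$ of size $n_{\ell+1}$, of one of two kinds.
\begin{itemize}
\item \emph{Constant case.} $M=D_M$ is the identity matrix if $\kappa=1$.
 If $\kappa=-1$, then $n_{\ell+1}$ is even and $M=D_M$ is block-diagonal with
 blocks $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$.
\item \emph{Variable case.} $M=(y_{ab})$ is generic subject to $M^\T=\kappa M$,
 and $D_M$ is the matrix of derivatives for which
 $(D_M)_{ab}\,M=E^{ab}+\kappa E^{ba}$. Thus $D_M^\T=\kappa D_M$, and
 $(D_M)_{ab}=\partial/\partial y_{ab}$ for $a<b$. For $\kappa=1$ we have
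 $(D_M)_{aa}=2\,\partial/\partial y_{aa}$, and we write
 $\partial^{\rm sym}=\frac12D_M$.
\end{itemize}

\begin{theorem}[symmetric and antisymmetric multi-matrix identities]\label{thm.sym}
Put
\begin{align*}
 W&=X^{(1)}\cdots X^{(\ell)}\,M\,X^{(\ell)\T}\cdots X^{(1)\T},\\
 D&=\partial^{(1)}\cdots\partial^{(\ell)}\,D_M\,\partial^{(\ell)\T}\cdots\partial^{(1)\T},\\
 q(t)&=q_0(t)\prod_{\alpha=1}^{\ell}(t+n_\alpha-m)(t+n_{\alpha+1}-m-\kappa),
\end{align*}
where $q_0(t)=1$ in the constant case and $q_0(t)=t+n_{\ell+1}-m$ in the
variable case.
\begin{itemize}
\item[\rm(a)] If $\kappa=1$ and $I,J\subseteq[m]$ with $|I|=|J|=k$, then
$$ \det(D_{IJ})\,(\det W)^s=\Biggl(\prod_{r=0}^{k-1}q(2s+r)\Biggr)
   (\det W)^{s-1}\,\epsilon(I,J)\det W_{I^cJ^c}. $$
\item[\rm(b)] If $\kappa=-1$ and $I\subseteq[m]$ with $|I|=2k$, then
$$ \pf(D_{II})\,(\pf W)^s=\Biggl(\prod_{r=0}^{k-1}q(s+2r)\Biggr)
   (\pf W)^{s-1}\,\epsilon(I)\pf W_{I^cI^c}. $$
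\end{itemize}
\end{theorem}

The variable case with $\ell=0$ gives the symmetric and antisymmetric Cayley
identities \cite[Theorems~2.2 and~2.3]{CSS}. The constant case with $\ell=1$
gives their one-matrix rectangular versions \cite[Theorems~2.7 and~2.8]{CSS}.
Identities for general $\ell$ are predicted, without formulae, at the end of
\cite[Section~2.2]{CSS}.

\subsection{Parametrized Cayley identities}

The next three statements are Theorems 2.10--2.11, 2.12 and 2.14, and
2.16--2.17 of \cite{CSS}. In the first two, $X$ is $n\times n$. It is either
generic, with $\partial=(\partial/\partial x_{ij})$, or generic symmetric,
with $\partial=\partial^{\rm sym}$.

\begin{corollary}[diagonal-parametrized identities]\label{cor.diag}
For arbitrary $\lambda_i,\mu_i$, define
$$ G_{ii}=s-\lambda_i\sum_{h\ne i}x_{ih}\partial_{ih}
           -(1-\lambda_i)\sum_{h\ne i}x_{hi}\partial_{hi},\qquad
   G_{ij}=x_{ii}^{\mu_i}x_{jj}^{1-\mu_j}\partial_{ij}\quad(i\ne j). $$
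Then for $|I|=|J|=k$,
$$ \det(G_{IJ})\,(\det X)^s=b(s)\prod_{i\in I}x_{ii}^{\mu_i}
   \prod_{j\in J}x_{jj}^{1-\mu_j}\;(\det X)^{s-1}\,\epsilon(I,J)\det X_{I^cJ^c}, $$
with $b(s)=(s)_k$ in the generic case and $b(s)=2^{-k}(2s)_k$ in the
symmetric case.
\end{corollary}

\begin{corollary}[Laplacian-parametrized identities]\label{cor.lap}
Use the off-diagonal entries and the row sums $t_i$ of $X$ as coordinates.
In these coordinates let $L_{ij}=\partial/\partial x_{ij}$ for $i\ne j$, and
let $L_{ii}=0$. If $U$ is the all-ones matrix, then
$$ [\det(U+L)-\det L]\,(\det X)^s=b(s)\,(t_1+\dots+t_n)\,(\det X)^{s-1}, $$
with $b(s)=(s)_{n-1}$ in the generic case and $b(s)=(2s)_{n-1}$ in the
symmetric case.
\end{corollary}

\begin{corollary}[product- and border-parametrized identities]\label{cor.prod}
Let $X$ be generic of size $m\times n$, $m\le n$, with derivative matrix
$\partial$. Let $A,B$ be constant matrices.
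\begin{itemize}
\item[\rm(a)] Suppose $A,B$ are $n\times m$. Given $I=\{i_1<\dots<i_k\}$ and
$J=\{j_1<\dots<j_k\}$ in $[m]$, form $P$ from $X$ by replacing row $i_h$ with
row $j_h$ of $B^\T$, for each $h$. Then
$$ \det((\partial B)_{IJ})\,(\det XA)^s=(s)_k\det(PA)\,(\det XA)^{s-1}. $$
\item[\rm(b)] Suppose $A,B$ are $(n-m)\times n$. Form $\widehat X$ and
$\widehat\partial$ by placing $A$ below $X$ and $B$ below $\partial$. Then
$$ \det(\widehat\partial)\,(\det\widehat X)^s=(s)_m\det(AB^\T)\,(\det\widehat X)^{s-1}. $$
\end{itemize}
\end{corollary}

\subsection{Historical remarks}

According to \cite[Section~2.6]{CSS}, the first proof of \eqref{eq.cayley}
for general $n$ is Vivanti's induction on principal minors \cite{Vivanti}.
The symmetric and antisymmetric versions are due to G{\aa}rding
\cite{Garding} and Shimura \cite{Shimura}. One can also deduce
\eqref{eq.cayley} from a Capelli identity \cite{HU,CSS09}, or prove it by a
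purely combinatorial argument \cite{Fulmek}. For $\ell=1$ our recurrence is a
compact form of the classical induction on minors, and we claim little
novelty there.

The proof of Theorem~\ref{thm.main} in \cite[Section~5.9]{CSS} starts from a
Berezin integral over $\ell$ families of variables. A simultaneous matrix
factorization and a low-rank perturbation formula reduce it to a problem about
powers of Hessenberg determinants, which is solved by nested multinomial sums.
The case $k=m$ is also a statement about $b$-functions of quivers of type $A$.
Sugiyama \cite{Sugiyama} proved it from the decomposition theorem of Sato and
Sugiyama \cite{SS}, likewise removing one matrix at a time. Wachi \cite{Wachi}
derived it from a generalized Capelli identity (see
\cite[Remark~3.5]{Sugiyama}). L\H{o}rincz obtained it by reflection functors
\cite{Lor1} and by slices \cite{Lor2}, and \cite{Lor2} also treats the full
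determinant and pfaffian in the classical cases of Theorem~\ref{thm.sym}.
The methods of \cite{Sugiyama,Lor1,Lor2} reach other quivers that we do not
consider, but they rest on representation theory. We do not know of an earlier
statement of Theorem~\ref{thm.sym} for general $\ell$, although its top-degree
case may well be accessible by those methods.

Encoding minors as powers of a two-form is a standard device. It underlies
the exterior-calculus proofs of Capelli identities \cite{NUW,IU,Umeda}, and
\cite[Section~5]{CSS} uses $e^{\Delta}$ for a single matrix. Our contribution
is the first-order identity of Lemma~\ref{lem.main}, together with its variant
Lemma~\ref{lem.sym}.

\subsection{Some algebraic preliminaries}

For a nonzero polynomial $f$ in the variables $x$, we compute with expressions
$gf^s$, where $g\in\mathbb Q[s,x,f^{-1}]$, and differentiate by the usual
rules. The symbol $s$ may afterwards be specialized to any complex number,
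with any local branch of $f^s$. In Theorems~\ref{thm.main} and~\ref{thm.sym},
$\det W$ is indeed nonzero. To see this, specialize each $X^{(\alpha)}$ to
$(\delta_{ij})$, and take $M$ with an invertible leading $m\times m$ block.

We adjoin anticommuting generators $\eta_1,\dots,\eta_m,\etabar_1,\dots,\etabar_m$.
They commute with all functions of $x$ and with all derivatives. Elements of
even degree in them are central. Expanding and sorting the generators gives,
for an $m\times m$ matrix $N$ with commuting entries,
\begin{align}
 (\etabar^\T N\eta)^k&=k!\sum_{|I|=|J|=k}\det(N_{IJ})\;
   \etabar_{i_1}\eta_{j_1}\cdots\etabar_{i_k}\eta_{j_k},\label{eq.gen}\\
 (\eta^\T N\eta)^k&=2^kk!\sum_{|I|=2k}\pf(N_{II})\;\eta_{i_1}\cdots\eta_{i_{2k}}
   \qquad(N^\T=-N).\label{eq.genpf}
\end{align}
Here the elements of $I$ and $J$ are listed in increasing order, and the
monomials on the right are linearly independent. We use Jacobi's
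complementary-minor formulae (the second for antisymmetric $W$),
\begin{equation}\label{eq.jacobi}
 \det((W^{-\T})_{IJ})=\epsilon(I,J)\,\frac{\det W_{I^cJ^c}}{\det W},\qquad
 \pf((W^{-\T})_{II})=\epsilon(I)\,\frac{\pf W_{I^cI^c}}{\pf W},
\end{equation}
and the rules, valid for any first derivative $\delta$,
\begin{equation}\label{eq.rules}
 \delta\det N=(\det N)\tr(N^{-1}\delta N),\qquad
 \delta(N^{-1})=-N^{-1}(\delta N)N^{-1}.
\end{equation}
A matrix of derivatives acts on a column vector by
$(\partial v)_a=\sum_b\partial_{ab}v_b$.

\section{Proof of the main theorem}\label{sec.main}

Put
$$ f=\det W,\qquad Y=W^{-\T},\qquad \Delta=\etabar^\T D\eta,\qquad
   \omega=\etabar^\T Y\eta. $$

\subsection{Ordinary Cayley identity}

The case $\ell=1$ shows the idea, though the general proof does not depend on
it. By \eqref{eq.rules}, $\partial_{ab}f=fY_{ab}$ and
$\partial_{ab}Y_{ij}=-Y_{ib}Y_{aj}$. Hence $\Delta f=f\omega$ and, on
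exchanging $\eta_b$ with $\eta_j$,
$$ \Delta\omega=-\sum_{a,b,i,j}\etabar_a\eta_b\etabar_i\eta_j\,Y_{ib}Y_{aj}=\omega^2 . $$
The product rule gives $\Delta(f^s\omega^r)=(s+r)f^s\omega^{r+1}$, so
$\Delta^kf^s=(s)_kf^s\omega^k$. By \eqref{eq.gen} and \eqref{eq.jacobi}, this
is \eqref{eq.main} for $\ell=1$.

\subsection{Multi-matrix rectangular Cayley identity}

For $1\le\alpha\le\ell+1$ define the column vector
$$ u^{(\alpha)}=(X^{(1)}\cdots X^{(\alpha-1)})^\T\,Y\eta , $$
whose entries anticommute. Note that $u^{(1)}=Y\eta$ and $u^{(\ell+1)}=\eta$.

\begin{lemma}\label{lem.main}
For $1\le\alpha\le\ell$ and every integer $r\ge0$,
$$ \partial^{(\alpha)}\bigl(f^s\omega^ru^{(\alpha+1)}\bigr)
   \;=\;(s+r+n_{\alpha+1}-m)\,f^s\omega^ru^{(\alpha)} . $$
\end{lemma}

\begin{proof}
Abbreviate $X=X^{(\alpha)}$, $\partial=\partial^{(\alpha)}$, $u=u^{(\alpha)}$
and $v=u^{(\alpha+1)}$. Write $W^\T=BX^\T A$, where
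$A=(X^{(1)}\cdots X^{(\alpha-1)})^\T$ and
$B=(X^{(\alpha+1)}\cdots X^{(\ell)})^\T$ do not involve $X$. Put $C=AYB$.
Since $u=AY\eta$, $v=X^\T u$ and $BX^\T AY=I_m$, we have
\begin{equation}\label{eq.alg}
 Bv=\eta,\qquad Cv=u,\qquad \tr(X^\T C)=m .
\end{equation}
From $\partial_{ab}W^\T=BE^{ba}A$ and \eqref{eq.rules} we get
$\partial_{ab}f=fC_{ab}$ and $\partial_{ab}(Y\eta)=-YBE^{ba}u$. Apply these to
$f$, to $\omega=\etabar^\T Y\eta$ and to $v=X^\T AY\eta$, and use
\eqref{eq.alg}:
\begin{align}
 \sum_b(\partial_{ab}f)\,v_b&=f\,(Cv)_a=f\,u_a,\label{eq.f}\\
 \sum_b(\partial_{ab}\omega)\,v_b&=-\sum_b(\etabar^\T YB)_b\,u_av_b
    =(\etabar^\T YBv)\,u_a=\omega\,u_a,\label{eq.omega}\\
 \sum_b\partial_{ab}v_b&=\sum_b\bigl(u_a-(X^\T C)_{bb}\,u_a\bigr)
    =(n_{\alpha+1}-m)\,u_a.\label{eq.div}
\end{align}
In \eqref{eq.omega} we used $u_av_b=-v_bu_a$. The lemma now follows from the
product rule.
\end{proof}

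\begin{proof}[Proof of Theorem~\ref{thm.main}]
Start from $f^s\omega^r\eta$ and apply the lemma for $\alpha=\ell,\dots,1$ in
turn. Since $n_{\ell+1}=n_1$, the result is
$D(f^s\omega^r\eta)=p(s+r)\,f^s\omega^r\,Y\eta$. Multiplying on the left by
$\etabar^\T$ gives
$$ \Delta(f^s\omega^r)=p(s+r)\,f^s\omega^{r+1},
   \qquad\text{and hence}\qquad
   \Delta^kf^s=\Biggl(\prod_{r=0}^{k-1}p(s+r)\Biggr)f^s\omega^k . $$
The entries of $D$ commute, so \eqref{eq.gen} applies to both $\Delta^k$ and
$\omega^k$. Comparing coefficients, we find
$$ \det(D_{IJ})\,f^s=\Biggl(\prod_{r=0}^{k-1}p(s+r)\Biggr)f^s\det(Y_{IJ}). $$
By \eqref{eq.jacobi} this is \eqref{eq.main}.
\end{proof}

\section{Proof of the symmetric and antisymmetric identities}\label{sec.sym}

Write the products in Theorem~\ref{thm.sym} as $W=N_1\cdots N_{2\ell+1}$ and
$D=D_1\cdots D_{2\ell+1}$, and let $\nu_\alpha$ be the number of columns of
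$N_\alpha$. For $\kappa=1$ put $f=\det W$ and $t=2s+r$. For $\kappa=-1$ put
$f=\pf W$ and $t=s+2r$, and \emph{replace $\etabar$ by $\eta$ everywhere}.
Define $Y,\Delta,\omega$ as before, so that $Y^\T=\kappa Y$, and put
$u^{(\alpha)}=(N_1\cdots N_{\alpha-1})^\T Y\eta$.

\begin{lemma}\label{lem.sym}
We have
$D_\alpha(f^s\omega^ru^{(\alpha+1)})=c_\alpha\,f^s\omega^ru^{(\alpha)}$, where
$$ c_\alpha=\begin{cases}
   t+\nu_\alpha-m-\kappa&\text{if }\alpha\le\ell,\\
   1&\text{if $\alpha=\ell+1$ and $M$ is constant},\\
   t+\nu_\alpha-m&\text{otherwise}.
   \end{cases} $$
\end{lemma}

\begin{proof}
For constant $M$ and $\alpha=\ell+1$, the claim follows from $D_MM^\T=I$.
Otherwise put $X=N_\alpha$ and $\partial=D_\alpha$, and define $A,B,C,u,v$ as
in Lemma~\ref{lem.main}. Then $W=A^\T XB^\T$, and \eqref{eq.alg} still holds.
According as $\alpha\le\ell$, $\alpha=\ell+1$ or $\alpha>\ell+1$, we have
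$$ B^\T=KX^\T A,\qquad B^\T=A,\qquad\text{or}\qquad A=\kappa KXB^\T , $$
where $K=\kappa K^\T$ is the product of the factors between the two copies of
$X$. In all three cases
$$ \partial_{ab}W^\T=BE^{ba}A+\kappa A^\T E^{ab}B^\T . $$
The first term is the one we had before. We call the second the \emph{mirror
term}, and compute what it adds to \eqref{eq.f}--\eqref{eq.div}. With
$w=B^\T Y\eta$, it adds $-\kappa YA^\T E^{ab}w$ to $\partial_{ab}(Y\eta)$.

\smallskip
(i) To $\partial_{ab}\log\det W$ it adds $\kappa(B^\T YA^\T)_{ba}=C_{ab}$.
So $\sum_b(\partial_{ab}f)v_b$ is $2fu_a$ if $f=\det W$, and $fu_a$ if
$f=\pf W$.

\smallskip
(ii) To $\sum_b(\partial_{ab}\omega)v_b$ it adds
$$ -\kappa\,(\etabar^\T YA^\T)_a\;w^\T v
   \;=\;-\kappa\,(\etabar^\T YA^\T)_a\;\eta^\T Y^\T\eta . $$
For $\kappa=1$ this vanishes, because $Y$ is symmetric. For $\kappa=-1$ it
equals $(-u_a)(-\omega)$. So $\sum_b(\partial_{ab}\omega)v_b$ is $\omega u_a$
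for $\kappa=1$, and $2\omega u_a$ for $\kappa=-1$.

\smallskip
(iii) In $v=(X^\T A)(Y\eta)$, the mirror term of $Y\eta$ adds to
$\sum_b\partial_{ab}v_b$ the quantity
$$ -\kappa\sum_b(X^\T AYA^\T)_{ba}\,w_b=-\kappa\,(AY^\T WY\eta)_a=-\kappa u_a . $$
If $\alpha\le\ell$, then $\partial_{ab}(X^\T A)=E^{ba}A$ as before, and the
total is $(\nu_\alpha-m-\kappa)u_a$. If $\alpha\ge\ell+1$, write $A=QB^\T$,
with $Q=I$ for $\alpha=\ell+1$ and $Q=\kappa KX$ otherwise. In both cases
$$ \partial_{ab}(X^\T A)=E^{ba}A+\kappa Q^\T E^{ab}B^\T . $$
The new term contributes $\kappa(Qw)_a=\kappa u_a$, and the total is
$(\nu_\alpha-m)u_a$.

\smallskip
By the product rule, (i) and (ii) together supply the summand $t$ of
$c_\alpha$, and (iii) supplies the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sym}]
The numbers $\nu_1,\dots,\nu_{2\ell+1}$ are
$n_2,\dots,n_{\ell+1},n_{\ell+1},n_\ell,\dots,n_1$, so the product of the
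$c_\alpha$ is $q(t)$. Applying the lemma for $\alpha=2\ell+1,\dots,1$ gives
$\Delta(f^s\omega^r)=q(t)f^s\omega^{r+1}$. Iterate from $r=0$ to $r=k-1$.
Then compare coefficients, by \eqref{eq.gen} if $\kappa=1$ and by
\eqref{eq.genpf} if $\kappa=-1$, and use \eqref{eq.jacobi}.
\end{proof}

\section{Proofs of the parametrized identities}\label{sec.param}

Here ``the square identities'' means Theorem~\ref{thm.main} with $\ell=1$,
and the variable case of Theorem~\ref{thm.sym}(a) with $\ell=0$.

\begin{proof}[Proof of Corollary~\ref{cor.diag}]
This is essentially the homogeneity argument of \cite[Section~6]{CSS}.
With $f=\det X$, in both cases $\partial_{ij}f^s=s(X^{-\T})_{ij}f^s$. Hence
$\sum_hx_{ih}\partial_{ih}f^s=\sum_hx_{hi}\partial_{hi}f^s=sf^s$, and so
$G_{ii}f^s=x_{ii}\partial_{ii}f^s$.

In a term of $\det(G_{IJ})$ containing $G_{ii}$, the other factors lie outside
row and column $i$. They commute with $G_{ii}$ and with $x_{ii}\partial_{ii}$,
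and they do not involve $x_{ii}$. So, acting on $f^s$, we may replace the
diagonal factors one by one with $x_{ii}\partial_{ii}$, and then move all
powers of diagonal entries to the left. The operator becomes
$\prod_{i\in I}x_{ii}^{\mu_i}\prod_{j\in J}x_{jj}^{1-\mu_j}\det(\partial_{IJ})$,
and the square identities apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.lap}]
Let $\mathbf 1$ be the all-ones column. For $N$ with commuting entries, put
$$ \sigma(N)=\det(U+N)-\det N
   =-\det\begin{pmatrix}0&\mathbf 1^\T\\ \mathbf 1&N\end{pmatrix}
   =\sum_{i,j}(-1)^{i+j}\det N_{\{i\}^c\{j\}^c}. $$
The bordered form shows that $\sigma$ is unchanged when $N_{ij}$ is replaced
by $N_{ij}+y_i+z_j$. By the chain rule, for all $i,j$ we have
$L_{ij}=\partial_{ij}-\partial_{ii}$ in the generic case, and
$L_{ij}=2\partial_{ij}-\partial_{ii}-\partial_{jj}$ in the symmetric case.
So $\sigma(L)$ equals $\sigma(\partial)$ or $\sigma(2\partial)$, respectively.
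The square identities with $k=n-1$ now give
$b(s)(\det X)^{s-1}\sum_{i,j}x_{ij}$, and $\sum_{i,j}x_{ij}=\sum_it_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.prod}]
We may assume that $A$ has full rank. Otherwise the determinant being raised
to the power $s$ is zero, and for positive integer $s$ the identities follow
from the full-rank case, being polynomial in $A$.

(a) On functions of $W=XA$, the matrix $\partial B$ acts as
$\partial_WA^\T B$, where $\partial_W=(\partial/\partial w_{ij})$. The
Cauchy--Binet formula and the square identity give
$$ \det((\partial B)_{IJ})\,(\det W)^s=(s)_k\,(\det W)^s\det((W^{-\T}A^\T B)_{IJ}). $$
The matrix $PAW^{-1}$ agrees with the identity matrix outside the rows $I$,
and in those rows it carries the rows $J$ of $B^\T AW^{-1}$. Its determinant
$\det(PA)/\det W$ therefore equals the last minor above.

(b) The entries of $A$ are never differentiated, so we may treat them as
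indeterminates. Let $Z$ consist of the first $m$ rows of $\widehat X^{-\T}$.
Laplace expansion along these rows and the square identity give
$$ \det(\widehat\partial)\,(\det\widehat X)^s
   =(s)_m\,(\det\widehat X)^s\det\begin{pmatrix}Z\\B\end{pmatrix}.
$$
Finally,
$$ \begin{pmatrix}Z\\B\end{pmatrix}\widehat X^\T
   =\begin{pmatrix}I_m&0\\BX^\T&BA^\T\end{pmatrix}, $$
so the last determinant is $\det(AB^\T)/\det\widehat X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CSS09} S. Caracciolo, A.D. Sokal, A. Sportiello, Noncommutative
determinants, Cauchy--Binet formulae, and Capelli-type identities.~I,
Electron. J. Combin. 16(1) (2009) \#R103, arXiv:0809.3516.

\bibitem{CSS} S. Caracciolo, A.D. Sokal, A. Sportiello,
Algebraic/combinatorial proofs of Cayley-type identities for derivatives of
determinants and pfaffians, Adv. Appl. Math. 50 (2013) 474--594,
arXiv:1105.6270.

\bibitem{Fulmek} M. Fulmek, A combinatorial proof for Cayley's identity,
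Electron. J. Combin. 21(4) (2014) \#P4.40, arXiv:1309.6801.

\bibitem{Garding} L. G{\aa}rding, Extension of a formula by Cayley to
symmetric determinants, Proc. Edinburgh Math. Soc. 8 (1948) 73--75.

\bibitem{HU} R. Howe, T. Umeda, The Capelli identity, the double commutant
theorem, and multiplicity-free actions, Math. Ann. 290 (1991) 565--619.

\bibitem{IU} M. Itoh, T. Umeda, On central elements in the universal
enveloping algebras of the orthogonal Lie algebras, Compositio Math. 127
(2001) 333--359.

\bibitem{Lor1} A.C. L\H{o}rincz, The $b$-functions of semi-invariants of
quivers, arXiv:1310.3691.

\bibitem{Lor2} A.C. L\H{o}rincz, Decompositions of Bernstein--Sato
polynomials and slices, arXiv:1802.07760.

\bibitem{NUW} M. Noumi, T. Umeda, M. Wakayama, A quantum analogue of the
Capelli identity and an elementary differential calculus on $GL_q(n)$,
Duke Math. J. 76 (1994) 567--594.

\bibitem{SS} F. Sato, K. Sugiyama, Multiplicity one property and the
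decomposition of $b$-functions, Internat. J. Math. 17 (2006) 195--229.

\bibitem{Shimura} G. Shimura, On differential operators attached to certain
representations of classical groups, Invent. Math. 77 (1984) 463--488.

\bibitem{Sugiyama} K. Sugiyama, $b$-Functions associated with quivers of
type $A$, Transform. Groups 16 (2011) 1183--1222, arXiv:1005.3596.

\bibitem{Umeda} T. Umeda, On the proof of the Capelli identities,
Funkcial. Ekvac. 51 (2008) 1--15.

\bibitem{Vivanti} G. Vivanti, Alcune formole relative all'operazione
$\Omega$, Rend. Circ. Mat. Palermo 4 (1890) 261--268.

\bibitem{Wachi} A. Wachi, Logarithmic derivative and the Capelli identities,
RIMS K\^oky\^uroku Bessatsu B36 (2012) 43--52.

\end{thebibliography}
\end{document}
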